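\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,pifont,titlesec}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection}{0.5em}{}[.]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathbb M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\bA}{\mathbf A}
\newcommand{\bX}{\mathbf X}
\newcommand{\bx}{\mathbf x}
\newcommand{\bd}{\mathbf d}
\newcommand{\w}{\mathbf w}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ep}{\varepsilon}
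\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title{Min-max theory and a Weyl law for the fractional mass in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop a min-max theory for the fractional $s$-mass in codimension two, proposed by Serra and studied by Caselli, Freguglia and Picenni. For every $s\in(0,1)$, every closed oriented Riemannian manifold of dimension $n\ge3$ contains infinitely many pairwise non-proportional integral boundaries that are critical for the $s$-mass, in the sense of nonsmooth analysis. They realize min-max widths that grow like $p^{(1+s)/n}$.

For all but countably many $s$ we also prove a Weyl law for the widths. For these $s$, and almost every metric in each conformal class, the critical boundaries have infinitely many different supports. The main analytic result is that the $s$-mass satisfies the Palais--Smale condition with respect to inner variations.
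\end{abstract}

\tableofcontents

\section{Introduction}

Min-max methods are the main source of minimal submanifolds that do not minimize area. In codimension one they have led to a Weyl law for the volume spectrum \cite{LMN}, to generic density and equidistribution of minimal hypersurfaces \cite{IMN,MNS}, and to the solution of Yau's conjecture that there are always infinitely many of them \cite{Song}. Much of the difficulty comes from the poor compactness of the area: sheets of almost critical cycles may cancel in the limit.

The fractional perimeter of \cite{CRS} behaves better. Caselli, Florit-Simon and Serra \cite{CFSYau} proved the nonlocal analog of Yau's conjecture on every closed manifold. Florit-Simon \cite{Florit} then proved a nonlocal Weyl law, and used it to recover classical results in dimension three.

Serra \cite{Serra} proposed a fractional mass in higher codimension, defined through sphere-valued maps. In codimension two, Caselli, Freguglia and Picenni \cite{CFP1,CFP} proved that it is equi-coercive and $\Gamma$-converges to the area. They describe this as the first step of a program, whose aim is to carry the codimension-one theory to higher codimension; see also \cite{BC}. These works do not address the existence of critical points. The only minimizer among boundaries is zero, so it is natural to look for them by min-max. This is the subject of the present paper.

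\paragraph{The fractional $s$-mass and its critical points.}
Let $(M,g)$ be a closed, connected, oriented Riemannian manifold of dimension $n\ge3$, and let $s\in(0,1)$. A map $u\in H^{\frac{1+s}2}(M;\Sp^1)$ defines an $(n-2)$-dimensional boundary $\Sigma_u:=\frac1\pi{\star Ju}$, which may have infinite classical mass. Let $\B_s$ be the group of these boundaries. The $s$-mass of $\Sigma\in\B_s$ is
\[
\M_s(\Sigma):=\min\{E_s(u):\Sigma_u=\Sigma\},\qquad E_s(u):=\big\|(-\Delta)^{\frac{1+s}4}u\big\|^2_{L^2(M)}.
\]
This is the functional of \cite{CFP}, up to a factor that depends only on $n$ and $s$. We write $\A(\Sigma)$ for the set of minimizers.

Let $X$ be a smooth vector field with flow $\phi^X_\tau$, and set $\delta E(u)(X):=\frac{d}{d\tau}\big|_{\tau=0}E_s(u\circ\phi^X_{-\tau})$. By the envelope formula \cite[Proposition 1.7]{CFP}, the right and left derivatives of $\M_s((\phi^X_\tau)_\sharp\Sigma)$ at $\tau=0$ are the minimum and the maximum of $\delta E(u)(X)$ over $\A(\Sigma)$. They need not agree.

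\begin{defn}\label{def:crit}
The \emph{slope} of the $s$-mass at $\Sigma\in\B_s$ is
\[
|\partial\M_s|(\Sigma):=\sup_{\|X\|_{C^1}\le1}\ \min_{u\in\A(\Sigma)}\delta E(u)(X),\qquad \|X\|_{C^1}:=\sup_M\,(|X|+|\nabla X|).
\]
We call $\Sigma$ \emph{critical} if its slope is zero. Equivalently, for every $X$,
\[
\frac d{d\tau}\Big|_{\tau=0^+}\M_s((\phi^X_\tau)_\sharp\Sigma)\le0\le\frac d{d\tau}\Big|_{\tau=0^-}\M_s((\phi^X_\tau)_\sharp\Sigma).
\]
\end{defn}

This is the usual notion for a functional defined as a minimum. Compare the nonsmooth critical points of \cite{Chang} and the critical metrics for eigenvalues in \cite{ESI}. The first variation of a critical boundary vanishes whenever it exists. If $\A(\Sigma)$ is a single map up to rotations, then ``critical'' is the same as ``stationary'' in the sense of \cite{CFP}.

\subsection{Main results}

Let $Z$ be a finite simplicial complex and $\cL\to Z$ a Hermitian line bundle. A \emph{family} over $(Z,\cL)$ assigns to each $t\in Z$ a map $u_t$ from $M$ to the unit circle of $\cL_t$, continuously in $H^{\frac{1+s}2}$ in local trivializations. Both $\Sigma_{u_t}$ and $E_s(u_t)$ are well defined. We call the family a \emph{$p$-sweepout} if $c_1(\cL)^p\ne0$ in $H^{2p}(Z;\mathbb Q)$, and we define the \emph{widths}
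\[
\w_p(M,s):=\inf_{p\text{-sweepouts}}\ \max_{t\in Z}\M_s(\Sigma_{u_t}).
\]
Informally, $c_1(\cL)$ is dual to the set of parameters for which $\Sigma_{u_t}$ passes through a given point. Thus these are oriented, codimension-two versions of the sweepouts in \cite{Guth,LMN}.

\subsubsection{Infinitely many critical boundaries}
Our first result holds for every metric and every $s$.

\begin{teo}[Existence]\label{thm:exist}
Let $s\in(0,1)$. For every $p\ge1$ there is a critical integral boundary $\Sigma_p$ with
\[
\M_s(\Sigma_p)=\w_p(M,s),\qquad C^{-1}p^{\frac{1+s}n}\le\w_p(M,s)\le Cp^{\frac{1+s}n},
\]
where $C=C(M,s)$. For large $\Lambda$ there are at least $C^{-1}\Lambda^{n/(1+s)}$ critical boundaries with $\M_s\le\Lambda$. Moreover, $M$ contains infinitely many pairwise non-proportional critical integral boundaries.
\end{teo}

This is a codimension-two counterpart of the existence theorem in \cite{CFSYau}. Stern \cite{Stern} had constructed min-max critical points of the local $p$-energy of circle-valued maps. Here the min-max is performed on the boundaries themselves, so it is the $s$-mass of $\Sigma_p$ that diverges, and not only the energy of some map.

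\subsubsection{The Weyl law}
To leading order, the widths depend only on the volume.

\begin{teo}[Weyl law]\label{thm:weyl}
There are constants $a(n,s)\in(0,\infty)$ and an at most countable set $\mathcal E_n\subset(0,1)$ such that, for every $s\notin\mathcal E_n$ and every $M$ of dimension $n$,
\[
\lim_{p\to\infty}p^{-\frac{1+s}n}\,\w_p(M,s)=a(n,s)\vol(M)^{1-\frac{1+s}n}.
\]
\end{teo}

The lower bound follows the Lusternik--Schnirelmann scheme of \cite{Guth,LMN}. For the upper bound one has to cut and glue sweepouts, with estimates that are uniform in the number of parameters. This is also the main difficulty for the classical area in higher codimension; see \cite{GL} and the recent preprint \cite{Weylk}. We deal with it by combining the Hardt--Lin projection argument \cite{HL} with a covering theorem of Ostrand \cite{Ostrand}. A second difficulty is particular to $\M_s$: the minimizers in $\A(\Sigma)$ need not depend continuously on $\Sigma$. We average their phases, and then restore near-minimality by a lamination.

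Following the idea of \cite{IMN,MNS}, we differentiate the Weyl law with respect to the metric. Let $(\xi_j)$ be positive smooth functions that are uniformly dense among the nonnegative continuous functions on $M$. Choose $\ep_j>0$ with $\sum_j\ep_j\|\xi_j\|_{C^j}<\infty$, and let $t_j$ be independent and uniformly distributed in $[0,1]$. We say that a property holds for \emph{almost every metric conformal to $g$} if, for all such choices, it holds almost surely for $\exp(2\sum_j\ep_jt_j\xi_j)g$. Such metrics are $C^\infty$-dense in the conformal class.

\begin{teo}[Infinitely many supports]\label{thm:generic}
Let $s\notin\mathcal E_n$. For almost every metric conformal to $g$, there are infinitely many critical integral boundaries with pairwise different supports.
\end{teo}

\subsubsection{Compactness and regularity}
The existence theory rests on the next theorem, which excludes any loss of $s$-mass along almost critical sequences.

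\begin{teo}[Palais--Smale condition]\label{thm:PS}
Let $s\in(0,1)$, and let $\Sigma_j\in\B_s$ satisfy $\sup_j\M_s(\Sigma_j)<\infty$ and $|\partial\M_s|(\Sigma_j)\to0$. Then there is a critical boundary $\Sigma$ such that, along a subsequence, $\M_s(\Sigma_j-\Sigma)\to0$ and $\M_s(\Sigma_j)\to\M_s(\Sigma)$.
\end{teo}

For exactly stationary solutions, compactness has been derived from Marstrand's theorem in \cite{MSW,MPS}. An almost critical boundary need not satisfy a monotonicity formula at small scales. We therefore turn Marstrand's theorem into a decay estimate between two scales, and iterate it outside a set of small energy.

\begin{teo}[Finite mass]\label{thm:reg}
Let $\Sigma\in\B_s$ be critical, with $\M_s(\Sigma)\le\Lambda$. Then $\Sigma$ is an integral boundary. There is $C=C(M,s,\Lambda)$ such that, for all $x\in M$ and $0<r\le R$, we have $\|\Sigma\|(B_R(x))\le CR^{n-2}$, and $\spt\Sigma\cap B_R(x)$ is covered by $C(R/r)^{n-2}$ balls of radius $r$.
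\end{teo}

The proof uses the method of Naber and Valtorta \cite{NV}, with a dichotomy as in \cite{EE}. He, Xiang and Zheng \cite{HXZ} have applied this method to fractional harmonic maps. In our setting only an average of maps is stationary, so we give the full argument.

\begin{rem}
We do not prove that every map in $\A(\Sigma_p)$ is stationary, nor that $\Sigma_p$ is smooth. For an arbitrary metric, Theorem \ref{thm:exist} does not exclude that the critical boundaries lie on finitely many supports, with different multiplicities. We do not know whether $\mathcal E_n$ is empty. All the estimates are for fixed $s$.
\end{rem}

\noindent\textbf{Organization of the paper.}

Section \ref{sec:prelim}: we recall what we need about circle-valued maps, and compare the $s$-mass with a negative Sobolev norm.

Sections \ref{sec:PS} and \ref{sec:reg}: we prove Theorems \ref{thm:PS} and \ref{thm:reg}.

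Section \ref{sec:weyl}: we estimate the widths and prove Theorem \ref{thm:weyl}.

Section \ref{sec:minmax}: we prove Theorems \ref{thm:exist} and \ref{thm:generic}.

The Appendix contains two lemmas on continuous selections.

\section{Preliminaries}\label{sec:prelim}

We set
\[
q:=1+s,\qquad q^*:=\frac q{q-1}>2,\qquad m:=n-2,\qquad \alpha:=n-q\in(m,m+1).
\]
We drop $s$ from the notation when possible. Constants depend on $M$ and $s$ unless we say otherwise, and $r_0>0$ is a small radius depending on $M$. Geodesic balls are denoted by $B_r(x)$ and Euclidean balls by $D_r(x)$. The ball of $M\times[0,\infty)$ with center $(x,0)$ is $B_r^+(x)$. We write $\mathcal M$ for the Hardy--Littlewood maximal operator.

\subsection{Fractional energies and circle-valued maps}

By \cite{CFSfrac} and \cite[Appendix]{CFP}, we have $E(f)=\iint|f(x)-f(y)|^2\mathcal K(x,y)$. The kernel is comparable to $\dist^{-n-q}$, and $\dist^{n+q}\mathcal K$ tends uniformly to a constant $c_{n,s}$ near the diagonal. On a Euclidean cube or ball $Q$, we define $E(f;Q)$ by integrating over $Q\times Q$ with the kernel $c_{n,s}|x-y|^{-n-q}$. H\"older's inequality for the eigenfunction expansion gives
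\begin{equation}\label{eq:interp}
E_s(f)\le E_{\bar s}(f)^{q/\bar q}\,\|f\|_{L^2(M)}^{2(1-q/\bar q)},\qquad s<\bar s\le1,\quad \bar q:=1+\bar s .
\end{equation}
On $M$ or $Q$, the bound $|f(x)-f(y)|\le C\dist(x,y)\big(\mathcal M|\nabla f|(x)+\mathcal M|\nabla f|(y)\big)$ gives
\begin{equation}\label{eq:G}
G(f):=\iint\min\{1,|f(x)-f(y)|^2\}\,\mathcal K\le C\|\nabla f\|_{L^q}^q .
\end{equation}
Note that $E(e^{i\psi})\le4G(\psi)$, and that $E(v)\le4G(v)$ if $|v|\le1$.

We use the following known facts, for $\Omega=M$ or $\Omega=Q$. See \cite[Corollary 6.2, Theorem 7.1, Chapters 8 and 10]{BM}, and \cite[Section 2.3 and Appendix]{CFP} for closed manifolds.
\begin{itemize}
\item[(F1)] Every $u\in H^{q/2}(\Omega;\Sp^1)$ factors as $u=e^{i\varphi}v$, with $E(\varphi)+\|\nabla v\|^q_{L^q}\le CE(u)$. Moreover $2\pi\langle\Sigma_u,\omega\rangle=\int d\omega\wedge v^*d\theta$.
\item[(F2)] If $v\in W^{1,q}(Q;\Sp^1)$ and $\Sigma_v=0$, then $v=e^{i\psi}$ with $\psi\in W^{1,q}(Q)$. An integer-valued function in $(H^{q/2}+W^{1,q})(Q)$ is constant.
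\item[(F3)] We have $\Sigma_{uv}=\Sigma_u+\Sigma_v$, and $u\mapsto\Sigma_u$ is continuous from $H^{1/2}$ to currents. The maps that also belong to $W^{1,1}$ are dense in $H^{q/2}(\Omega;\Sp^1)$. The closure of the smooth maps is $\{u:\Sigma_u=0\}$.
\end{itemize}
By (F1) and (F2), every Lipschitz function $\psi\colon Q\to\R$ splits as
\begin{equation}\label{eq:split}
\psi=\psi'+\psi'',\qquad E(\psi';Q)+\|\nabla\psi''\|_{L^q(Q)}^q\le CE(e^{i\psi};Q).
\end{equation}
On $Q$ all these constants are scale invariant.

For circle-valued maps, $E(uv)^{1/2}\le E(u)^{1/2}+E(v)^{1/2}$. Hence
\[
\bd(\Sigma,\Sigma'):=\M_s(\Sigma-\Sigma')^{1/2}
\]
is a metric on $\B_s$ for which $\M_s$ is continuous. We always give $\B_s$ this metric. The map $u\mapsto\Sigma_u$ is continuous, because $u_j\to u$ in $H^{q/2}$ implies $E(u_j\bar u)\to0$ by dominated convergence.

A $C^1$ diffeomorphism $\phi$ close to the identity acts by $\phi_\sharp\Sigma_u:=\Sigma_{u\circ\phi^{-1}}$, which is well defined by (F3). The action is uniformly Lipschitz in $\Sigma$ and continuous in $\phi$, so it is jointly continuous.

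\begin{lemma}\label{lem:usc}
If $\Sigma_j\to\Sigma$ in $\B_s$ and $u_j\in\A(\Sigma_j)$, then a subsequence of $u_j$ converges in $H^{q/2}$ to a map in $\A(\Sigma)$.
\end{lemma}
\begin{proof}
By (F3) and the compact embedding into $H^{1/2}$, a weak limit $u$ satisfies $\Sigma_u=\Sigma$. Then $E(u)\le\lim E(u_j)=\M_s(\Sigma)\le E(u)$, so the convergence is strong.
\end{proof}

On a cube we use the local mass
\[
\fm(u;Q):=\inf\{E(ue^{i\varphi};Q):\ \varphi\colon Q\to\R\text{ Lipschitz}\}.
\]
Its square root is subadditive under products. By (F1), (F2) and \eqref{eq:G}, it vanishes if $\Sigma_u=0$ in $Q$. Therefore, if $f\colon\overline Q\to M$ is a smooth embedding, then $\fm(u\circ f;Q)$ is a continuous function of $\Sigma_u\in\B_s$ alone.

\subsection{The extension and the first variation}

Let $U(x,z)$ be the Caffarelli--Silvestre extension of $u$, which minimizes $\int z^{-s}|\nabla U|^2$ on $M\times(0,\infty)$. For a suitable constant $\beta_s$, the measure $\mu_u:=\beta_sz^{-s}|\nabla U|^2\,dV\,dz$ has total mass $E(u)$. We refer to \cite{CFSfrac} and \cite[Section 2]{MPS} for this and for the next three formulas. Since $|U|\le1$, interior estimates give
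\begin{equation}\label{eq:grad}
z^2|\nabla U(x,z)|^2\le C\min\{1,\ z^{-\alpha}\mu_u(B^+_{2z}(x))\},\qquad z\le r_0 .
\end{equation}
In a small normal chart we have the trace inequality
\begin{equation}\label{eq:trace}
E(u;D_t(y))\le C\mu_u(B^+_{4t}(y)).
\end{equation}
If $\bX$ is a compactly supported $C^1$ field on $M\times[0,\infty)$ with $\bX(\cdot,0)=(X,0)$, then
\[
\delta E(u)(X)=\beta_s\int z^{-s}\Big(|\nabla U|^2\Big(\dive\bX-s\frac{\bX^z}z\Big)-2\langle dU\otimes dU,\nabla\bX\rangle\Big).
\]
This is continuous in $u$. By Lemma \ref{lem:usc}, the function $\Sigma\mapsto\min_{\A(\Sigma)}\delta E(\cdot)(X)$ is lower semicontinuous, and hence so is the slope.

The set $\A(\Sigma)$ is compact. By the minimax theorem it carries a probability measure $\mathsf P$ such that
\begin{equation}\label{eq:slope}
\mathcal V(X):=\int\delta E(u)(X)\,d\mathsf P(u)\quad\text{satisfies}\quad|\mathcal V(X)|\le|\partial\M_s|(\Sigma)\,\|X\|_{C^1}.
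\end{equation}
We associate with $\Sigma$ the averages $e:=\int|\nabla U|^2d\mathsf P$ and $\mu:=\int\mu_u\,d\mathsf P$. We write the average of $dU\otimes dU$ as $e\bA$, where $\bA$ is a nonnegative symmetric tensor of trace one. Then $\mu$ has mass $\M_s(\Sigma)$, estimate \eqref{eq:grad} holds for $e$ and $\mu$, and
\begin{equation}\label{eq:FV}
\mathcal V(X)=\int\Big(\dive\bX-s\frac{\bX^z}z-2\langle\bA,\nabla\bX\rangle\Big)d\mu .
\end{equation}

\subsection{Estimates for the Jacobian}

As in \cite{BBM}, we estimate the Jacobian through the extension. Let $\omega$ be a smooth $m$-form on $M$, and let $\Omega$ be a compactly supported Lipschitz extension to $M\times[0,\infty)$. Then $\pi\langle\Sigma_u,\omega\rangle=\pm\int dU^1\wedge dU^2\wedge d\Omega$. For $u\in W^{1,1}$ this is Stokes' theorem, and the general case follows from (F3). Averaging gives
\begin{equation}\label{eq:jac}
|\langle\Sigma,\omega\rangle|\le C\int e\,|d\Omega|\,dV\,dz .
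\end{equation}
If $0\le f(z)\le\theta z^{-2}$, then $\int f\le\rho^s\int z^{-s}f+\theta/\rho$ for every $\rho>0$. We optimize in $\rho$ and integrate over $M$. For every Borel set $W$ on which $z^2e\le\theta$, this gives
\begin{equation}\label{eq:vert}
\int_M\Big(\int_0^\infty 1_W\,e\,dz\Big)^qdV\le C\theta^s\mu(W).
\end{equation}
Both estimates also hold with $|\nabla U|^2$ and $\mu_u$, for any single map $u$ with $\Sigma_u=\Sigma$.

For $z\le r_0$, let $\omega_z$ be the mollification of $\omega$ at scale $z$, defined with fixed charts and a fixed partition of unity. It is supported within distance $Cz$ of $\spt\omega$, and
\begin{equation}\label{eq:moll}
|\omega_z|\le C\mathcal M|\omega|,\qquad|\nabla_{x,z}\omega_z|\le C\mathcal M(|\omega|+|\nabla\omega|).
\end{equation}
Set $\|\Sigma\|_*:=\sup\{\langle\Sigma,\omega\rangle:\|\omega\|_{W^{1,q^*}}\le1\}$. The next lemma is a quantitative form of Bousquet's description of $\B_s$, recalled in \cite[Section 4.2]{CFP}.

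\begin{lemma}\label{lem:norm}
On $\B_s$ we have $c\|\Sigma\|_*^q\le\M_s(\Sigma)\le C(1+\|\Sigma\|_*^q)$. If $\|\Sigma_j\|_*\to0$, then $\M_s(\Sigma_j)\to0$.
\end{lemma}
\begin{proof}
For the first inequality, use \eqref{eq:jac}--\eqref{eq:moll} with $\Omega=(1-z/r_0)_+\omega_z$.

By (F1), $\Sigma=\Sigma_v$ for some $v\in W^{1,q}(M;\Sp^1)$. The $L^q$ Hodge decomposition gives $v^*d\theta=d\varphi+\gamma+h$, with $h$ harmonic and $\|\gamma\|_{L^q}\le C\|\Sigma\|_*$. After multiplying $v$ by $e^{-i\varphi}$ and by a smooth harmonic map to $\Sp^1$, we may assume that $\varphi=0$ and $|h|\le C$. The second inequality now follows from \eqref{eq:G}.

If $\|\Sigma_j\|_*\to0$, every subsequence has a further subsequence along which $h_j\to h$ and $v_j\to v$, with $v^*d\theta=h$. Then $v_j\bar v$ is a competitor for $\Sigma_j$, and $|\nabla(v_j\bar v)|=|\gamma_j+h_j-h|\to0$ in $L^q$.
\end{proof}

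\section{The Palais--Smale condition}\label{sec:PS}

\subsection{Monotonicity and blow-ups}

Let $\varrho_y$ be the distance from $(y,0)$, let $Y_y:=\varrho_y\nabla\varrho_y$, and let $\chi$ be a nonincreasing cutoff. If $\mathcal V=0$, we test \eqref{eq:FV} with $\chi(\varrho_y/r)Y_y$. Since $\nabla Y_y=\mathrm{Id}+O(\varrho_y^2)$ and $Y_y^z=z$, the function $\vartheta(r):=r^{-\alpha}\int\chi(\varrho_y/r)\,d\mu$ satisfies
\[
r\vartheta'(r)=2r^{-\alpha}\int\frac{\varrho_y}r\,\Big|\chi'\Big(\frac{\varrho_y}r\Big)\Big|\,\bA(\nabla\varrho_y,\nabla\varrho_y)\,d\mu+O(r^2)\vartheta(r).
\]
We fix $\chi(t)=(1-t^2)_+^2$ and set $\Theta(y,r):=\exp(C_0r^2)\vartheta(r)$, with $C_0$ large. Then
\begin{equation}\label{eq:mono}
r\partial_r\Theta(y,r)\ge c\,r^{-\alpha-2}\int_{B^+_{r/2}(y)}\bA(Y_y,Y_y)\,d\mu\ge0,\qquad r\le r_0 .
\end{equation}

A \emph{flat stationary pair} in a relatively open subset of $\R^n\times[0,\infty)$ consists of a Radon measure $\mu$ and a nonnegative symmetric tensor $\bA$ of trace one, such that the integral in \eqref{eq:FV} vanishes for all compactly supported $C^1$ fields tangent to $\{z=0\}$. The measure may charge $\{z=0\}$, where $\bX^z/z$ is extended by continuity. These pairs satisfy \eqref{eq:mono} with $C_0=0$. Letting $\chi$ tend to $1_{[0,1]}$ shows that $r^{-\alpha}\mu(B_r^+(y))$ is nondecreasing as well.

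They arise as blow-ups. Suppose that we dilate pairs $(\mu_j,\bA_j)$ in normal coordinates, by factors tending to infinity, and normalize them to have locally bounded mass. If the normalized first variations tend to zero, then a subsequence of $\bA_j\mu_j$ converges weakly to $\bA\mu$ for a flat stationary pair.

\subsection{Decay on good balls}

Given $\eta>0$, we say that $(x,r)$ is \emph{good} if
\[
\mathcal V(X)\le\eta\,\mu(B^+_{10r}(x))\,\|X\|_{C^1}\qquad\text{for all $X$ compactly supported in }B_{2r}(x).
\]
Set $I(x,r):=r^{-\alpha}\mu(B^+_{10r}(x))^2$.

\begin{lemma}\label{lem:decay}
There are $\rho\in(0,\frac1{100})$ and $\eta,\bar r>0$, independent of $\Sigma$, with the following property. If $(x,r)$ is good, $r\le\bar r$, and $P\subset B_{r/2}(x)$ is $\rho r/4$-separated, then
\[
\sum_{y\in P}I(y,\rho r)\le\tfrac12I(x,r).
\]
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the weakly compact set of flat stationary pairs in $B_2^+$ with mass at most one. For $t\le1/2$ put
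\[
H_t(\mu):=\int_{\overline D_1\times[0,t]}\Theta(y,t)\,d\mu(y,z).
\]
This is upper semicontinuous on $\mathcal S$. As $t\downarrow0$, it decreases to $\int_{\overline D_1\times\{0\}}\Theta(y,0^+)\,d\mu$.

The limit of $t^{-\alpha}\mu(B_t^+(y))$ exists and is finite for every $y\in\overline D_1$. Marstrand's theorem \cite[Theorem 14.10]{Mattila} states that such a limit can be positive and finite on a set of positive $\mu$-measure only if $\alpha$ is an integer. Hence $H_t\downarrow0$ on $\mathcal S$. By Dini's theorem the convergence is uniform.

If $(y',z)\in\overline{B^+_{10\rho}(y)}$, then the measure of this ball is at most $C\rho^\alpha\Theta(y',40\rho)$. By bounded overlap, every $\rho/4$-separated set $P\subset\overline D_{1/2}$ therefore satisfies
\[
\sum_{y\in P}\rho^{-\alpha}\mu\big(\overline{B^+_{10\rho}(y)}\big)^2\le CH_{40\rho}(\mu)\le\tfrac14\qquad\text{on }\mathcal S,
\]
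once $\rho$ is fixed small enough.

Suppose that the lemma fails for this $\rho$, along sequences $\eta_j\to0$ and $r_j\to0$. Dilate by $1/r_j$ and divide the measures by $\mu_j(B^+_{10r_j}(x_j))$. A subsequence converges in $B_2^+$ to an element of $\mathcal S$. The sets $P_j$ have bounded cardinality, so we may assume that they converge too. The last sum is then at least $1/2$ in the limit, a contradiction.
\end{proof}

\begin{prop}\label{prop:fine}
Let $\M_s(\Sigma)\le\Lambda$ and $\ell_k:=\rho^k\bar r$. For all $k\ge0$ and $\theta>0$,
\[
\int_M\Big(\int_0^{\ell_k}e\,dz\Big)^qdV\le C\big(|\partial\M_s|(\Sigma)+\theta^{-1}2^{-k}\Lambda^2+\theta^s\Lambda\big).
\]
\end{prop}
\begin{proof}
Let $W$ be the union of the balls $B^+_{2r}(x)$ for which $r\le\bar r$ and $(x,r)$ is not good. By Vitali's lemma there is a disjoint subfamily $B^+_{2r_i}(x_i)$ such that the balls $B^+_{10r_i}(x_i)$ cover $W$. Choose fields $X_i$ of norm one that violate goodness. Their supports are disjoint, so their finite sums have norm one. By \eqref{eq:slope},
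\begin{equation}\label{eq:W}
\mu(W)\le\eta^{-1}\sum_i\mathcal V(X_i)\le\eta^{-1}|\partial\M_s|(\Sigma).
\end{equation}

Let $P_j$ be a maximal $\ell_j/4$-separated subset of $M$. Assign to each point of $P_{j+1}$ a parent in $P_j$ at distance at most $\ell_j/4$. Let $P_j'$ be the set of points of $P_j$ whose ancestors $x^i\in P_i$, $i<j$, are all such that $(x^i,\ell_i)$ is good. By Lemma \ref{lem:decay} and induction,
\[
\sum_{x\in P'_j}I(x,\ell_j)\le C2^{-j}\Lambda^2 .
\]

Let $(y,z)\notin W$ with $\ell_{j+1}<z\le\ell_j$, and choose $x\in P_j$ within distance $\ell_j/4$ of $y$. Every ancestor satisfies $\dist(y,x^i)\le\ell_i/2$, so $(y,z)\in B^+_{2\ell_i}(x^i)$. Hence $x\in P'_j$. Moreover $(y,z)\in B^+_{10\ell_j}(x)$, and \eqref{eq:grad} gives $z^2e(y,z)\le C\ell_j^{-\alpha}\mu(B^+_{10\ell_j}(x))$. Summing over $x\in P'_j$ and $j\ge k$, we obtain
\begin{equation}\label{eq:good}
\int_{\{z\le\ell_k\}\setminus W}z^2e\,d\mu\le C2^{-k}\Lambda^2 .
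\end{equation}
By \eqref{eq:W} and \eqref{eq:good}, the set $\{z\le\ell_k,\ z^2e>\theta\}$ has measure at most $C(|\partial\M_s|(\Sigma)+\theta^{-1}2^{-k}\Lambda^2)$. We apply \eqref{eq:vert} to this set, on which $z^2e\le C$, and to its complement in $\{z\le\ell_k\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PS}]
Along a subsequence, minimizers for $\Sigma_j$ converge weakly in $H^{q/2}$. By (F3), $\Sigma_j$ converges as currents to some $\Sigma\in\B_s$.

Let $\|\omega\|_{W^{1,q^*}}\le1$. We extend $\omega-\omega_{\ell_k}$ by $\omega_z-\omega_{\ell_k}$ for $z\le\ell_k$, and by zero above. By \eqref{eq:jac}, \eqref{eq:moll} and Proposition \ref{prop:fine} with $\theta=2^{-k/2}$,
\[
|\langle\Sigma_j,\omega-\omega_{\ell_k}\rangle|^q\le C|\partial\M_s|(\Sigma_j)+C_\Lambda2^{-sk/2}.
\]
For fixed $k$ the operator $\omega\mapsto\omega_{\ell_k}$ is compact on $W^{1,q^*}$, and $\|\Sigma_j\|_*$ is bounded. So $\langle\Sigma_j,\omega_{\ell_k}\rangle$ converges uniformly in $\omega$. It follows that $\Sigma_j$ is Cauchy for $\|\cdot\|_*$, and therefore $\|\Sigma_j-\Sigma\|_*\to0$. By Lemma \ref{lem:norm}, $\Sigma_j\to\Sigma$ in $\B_s$. The limit is critical because the slope is lower semicontinuous.
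\end{proof}

\section{Critical boundaries have finite mass}\label{sec:reg}

In this section $\Sigma$ is critical, $\M_s(\Sigma)\le\Lambda$ and $S:=\spt\Sigma$. Constants may also depend on $\Lambda$. Since $\mathcal V=0$, formula \eqref{eq:mono} gives $\Theta\le C$ and $\mu(B_r^+(x))\le Cr^\alpha$.

\subsection{Density and symmetry}

\begin{lemma}\label{lem:eps}
There is $\ep_0>0$ such that $\Theta(x,r)\ge\ep_0$ for all $x\in S$ and $r\le r_0$.
\end{lemma}
\begin{proof}
Suppose that $\Theta(x,r)<\ep_0$, and work in the ball $D:=D_{r/32}(x)$ of a normal chart. By monotonicity, $\mu(B^+_{4t}(y))\le C\ep_0t^\alpha$ whenever $D_t(y)\subset D$. For each such ball, some $u\in\A(\Sigma)$ satisfies the same bound. By \eqref{eq:trace} and (F1), there is a map $v'$ on $D_t(y)$ with $\Sigma_{v'}=\Sigma$ and $\int|\nabla v'|^q\le C\ep_0t^\alpha$.

We now find one map that satisfies this bound on all small balls. Choose $v\in W^{1,q}(D;\Sp^1)$ with $\Sigma_v=\Sigma$. After changing its phase by the solution of a Dirichlet problem, we may assume that $\gamma:=v^*d\theta$ has zero Euclidean divergence. On $D_t(y)$ we have $\gamma=(v')^*d\theta+d\varphi$, with $\Delta\varphi=-\dive((v')^*d\theta)$. By the Calder\'on--Zygmund estimate, $\gamma$ differs from the differential of a harmonic function by a form whose $q$-th power has integral at most $C\ep_0t^\alpha$. Thus $f(t):=t^{-\alpha}\int_{D_t(y)}|\nabla v|^q$ satisfies
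\[
f(\lambda t)\le C\lambda^qf(t)+C\lambda^{-\alpha}\ep_0,\qquad0<\lambda<1 .
\]
Fix $\lambda$ with $C\lambda^q\le1/2$ and iterate. We get $f(t)\le C\ep_0$ for all small $t$, uniformly for $y$ near $x$. If $\ep_0$ is small, Poincar\'e's inequality shows that the mollifications $v_t$ satisfy $|v_t|\ge1/2$ near $x$. The smooth maps $v_t/|v_t|$ converge to $v$ in $W^{1,q}$ there, so $x\notin S$.
\end{proof}

We need two facts about a flat stationary pair in the whole half-space. They follow by testing with the fields $f\mathbf e$ and $f(\bx)(\bx-y)$, for arbitrary test functions $f$.
\begin{itemize}
\item If $\bA\mathbf e=0$ holds $\mu$-a.e.\ for a horizontal vector $\mathbf e$, then $\mu$ is invariant under translations along $\mathbf e$.
\item If $\Theta(y,\cdot)$ is constant, then $\bA(\bx-y)=0$ holds $\mu$-a.e.\ by \eqref{eq:mono}, and $\mu$ is $\alpha$-homogeneous about $y$.
\end{itemize}

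\begin{lemma}\label{lem:sym}
\begin{itemize}
\item[(i)] There is $L\ge2$ with the following property. Let $x,y\in S$ with $\dist(x,y)\le L^{-2}$, and let $t\le L^{-2}$. In normal coordinates at $x$, all orthonormal $\mathbf e_1,\dots,\mathbf e_{m+1}\in\R^n$ satisfy
\[
\sum_{j=1}^{m+1}\int_{B^+_{Lt}(y)}\bA(\mathbf e_j,\mathbf e_j)\,d\mu\ge t^\alpha/L .
\]
\item[(ii)] Given $\rho,\delta>0$, every small enough $\eta>0$ has the following property. If $x\in S$, $t\le\eta^2$ and $\Theta(x,t/5)\le\ell-\delta$, then the set
\[
\{y\in\overline{B_t(x)}:\ \ell-\eta\le\Theta(y,\eta t)\le\Theta(y,t/\eta)\le\ell\}
\]
lies within distance $\rho t$ of an affine $(m-1)$-plane, in normal coordinates at $x$.
\end{itemize}
\end{lemma}
\begin{proof}
We argue by contradiction, dilating by $1/t$ and dividing the measures by $t^\alpha$. The limit is a flat stationary pair in the half-space with $\mu(B_R^+)\le CR^\alpha$. By Lemma \ref{lem:eps}, it has $\Theta\ge\ep_0$ at the origin.

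In (i), we blow up at $y$ and let $L\to\infty$. The limit measure is nonzero and invariant along an $(m+1)$-plane. Hence $\mu(B_R^+)\ge cR^{m+1}$ for large $R$, which contradicts $\alpha<m+1$.

In (ii), we can choose $m+1$ points of the set, each at distance at least $\rho t$ from the affine span of the previous ones. We blow up at $x$ and let $\eta\to0$. In the limit we obtain affinely independent points $y_0,\dots,y_m$ with $\Theta(y_j,\cdot)\equiv\ell$. So $\mu$ is invariant along their affine span $V$ and homogeneous about $y_0$. In particular $\Theta\equiv\ell$ on $V$. Since $\Theta(0,1/5)\le\ell-\delta$, the origin is not in $V$. By the invariances, $\Theta(\cdot,0^+)\ge\ep_0$ on an $(m+1)$-dimensional half-plane. But the set where this holds has locally finite $\mathcal H^\alpha$-measure, a contradiction.
\end{proof}

\subsection{Packing and covering: proof of Theorem \ref{thm:reg}}

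For a measure $\nu$ on $\R^n$, set $\beta^2(y,t):=t^{-m-2}\inf_V\int_{D_t(y)}\dist(\cdot,V)^2d\nu$, where $V$ ranges over affine $m$-planes. We use the discrete Reifenberg theorem \cite[Theorem 3.4]{NV} in the following form. Let $D_{t_i}(y_i)$ be disjoint balls with centers in $D_R$ and $t_i\le R$, and let $\nu=\sum t_i^m\delta_{y_i}$. Then
\begin{equation}\label{eq:reif}
\int_{D_r(x)}\int_0^r\beta^2(y,t)\frac{dt}t\,d\nu(y)\le Jr^m\quad\forall x,\ \forall r\le2R\quad\Longrightarrow\quad\sum_it_i^m\le C_n(1+\sqrt J)R^m.
\end{equation}
In \cite{NV} the constant $J$ is small. The general case follows by multiplying all the radii by a factor $\lambda\le1$, which multiplies $J$ by $\lambda^{2m}$.

\begin{lemma}\label{lem:pack}
There are $\delta>0$ and $C_1$ with the following property. Let $B_{r_i}(y_i)$ be finitely many disjoint balls, with $r_i\le R\le\delta^2$ and with centers in $S$ at mutual distance at most $R$. If $\Theta(y_i,R/\delta)-\Theta(y_i,r_i)\le\delta$ for all $i$, then $\sum r_i^m\le C_1R^m$.
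\end{lemma}
\begin{proof}
We may assume that there are at least two balls. In normal coordinates at $y_1$, the balls $D_{r_i/2}(y_i)$ are disjoint. Let $\nu:=\sum(r_i/2)^m\delta_{y_i}$. Call a ball $D_t(x)$ \emph{active} if it contains at least two centers. In that case each center in it has $r_i\le4t$. Let $K<\infty$ be the supremum of $t^{-m}\nu(D_t(x))$ over active balls; it is enough to consider $t\le2R$. Note that $\beta$ vanishes on balls that are not active.

Let $y\in\spt\nu$ and $t\le8R$. Let $b$ be the barycenter of $\nu$ in $D_t(y)$. Let $\lambda_1\ge\dots\ge\lambda_n$ and $\mathbf e_j$ be the eigenvalues and eigenvectors of $\int_{D_t(y)}(w-b)\otimes(w-b)\,d\nu(w)$. For every $\bx\in\R^{n+1}$ we have $\lambda_j\mathbf e_j=\int_{D_t(y)}\langle w-b,\mathbf e_j\rangle(w-\bx)\,d\nu(w)$. By the Cauchy--Schwarz inequality,
\[
\lambda_j\bA_\bx(\mathbf e_j,\mathbf e_j)\le\int_{D_t(y)}\bA_\bx(\bx-w,\bx-w)\,d\nu(w).
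\]
We sum over $j\le m+1$ and integrate in $\mu$ over $B^+_{Lt}(y)$. We have $t^{m+2}\beta^2(y,t)\le2\lambda_{m+1}$ and $Y_w=\bx-w+O(|\bx-w|^2)$. So Lemma \ref{lem:sym}(i) and \eqref{eq:mono} give
\[
\beta^2(y,t)\le Ct^{-m}\int_{D_t(y)}\Psi(w,t)\,d\nu(w),\qquad\Psi(w,t):=t\,\partial_t\big[\Theta(w,8Lt)\big]+t^2 .
\]
If $\delta$ is small, the hypothesis gives $\int_{r_i/4}^{8R}\Psi(y_i,t)\frac{dt}t\le2\delta$.

Now let $r\le8R$. The double integral in \eqref{eq:reif} vanishes unless $D_{2r}(x)$ is active. If $D_t(y)$ is active and contains $w$, then $D_{2t}(w)$ is active too. By Fubini's theorem, the double integral is therefore at most $CK\delta\,\nu(D_{2r}(x))\le CK^2\delta r^m$. We apply \eqref{eq:reif} to the centers that lie in a given active ball of radius $t\le2R$, with $2t$ in place of $R$. This yields $K\le C(1+K\sqrt\delta)$, and hence $K\le C$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
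\ding{182} (Covering) Take $\delta$ from Lemma \ref{lem:pack}, let $\rho$ be a small constant to be fixed below, and take $\eta<\delta$ from Lemma \ref{lem:sym}(ii). Fix $r>0$. Consider the sets $F\subset S$ such that, for some $t\in[r,\eta^2]$,
\[
\operatorname{diam}F\le t\qquad\text{and}\qquad\Theta(\cdot,t/\eta)\le\ell\ \text{ on }F .
\]
Let $N(\ell)$ be the least constant such that each of them is covered by $N(\ell)(t/r)^m$ closed balls of radius $r$. It is finite, and $N(\ell)=0$ for $\ell<\ep_0$.

Given such a set $F$, we first cover it by closed balls $\overline{B_{r_i}(x_i)}$, with $x_i\in F$, $r_i\in[r,t]$ and $\sum r_i^m\le Ct^m$, such that either $r_i=r$ or $\Theta(x_i,r_i/5)\le\ell-\delta$. If some $x\in F$ has $\Theta(x,t/5)\le\ell-\delta$, one ball suffices. Otherwise, let $r_x$ be the least number in $[r,t]$ with $\Theta(x,r_x/5)\ge\ell-\delta$. Apply Vitali's lemma to the balls $B_{r_x/5}(x)$, and then Lemma \ref{lem:pack}.

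Consider a ball with $r_i>r$. By Lemma \ref{lem:sym}(ii), its points in $F$ with $\Theta(\cdot,\eta r_i)\ge\ell-\eta$ can be split into $C\rho^{1-m}$ sets of diameter at most $\rho r_i$. Its other points in $F$ can be split into $C(\eta)$ sets of diameter at most $\eta^2r_i$, on which $\Theta(\cdot,\eta r_i)\le\ell-\eta$. A set of diameter less than $r$ needs only one ball. Summing over $i$, we obtain
\[
N(\ell)\le C\rho\,N(\ell)+C(\rho,\eta)\big(1+N(\ell-\eta)\big),
\]
where the first constant is independent of $\rho$. Choose $C\rho\le1/2$. Since $\Theta\le C$, finitely many iterations bound $N$ independently of $r$. This proves the covering estimate for small $R$. The general case follows from the compactness of $M$.

\medskip
\noindent\ding{183} (Mass) If $\omega$ is supported in $B_{2r}(y)$, then \eqref{eq:jac} with $\Omega=(1-z/r)_+\omega$ gives
\[
|\langle\Sigma,\omega\rangle|\le Cr^{s-1}\mu(B^+_{3r}(y))\big(\|\omega\|_\infty+r\|\nabla\omega\|_\infty\big)\le Cr^m\big(\|\omega\|_\infty+r\|\nabla\omega\|_\infty\big).
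\]
Now let $\omega$ be supported in $B_R(x)$, and split it with a partition of unity at scale $r$. At most $C(R/r)^m$ pieces meet $S$. Letting $r\to0$, we get $|\langle\Sigma,\omega\rangle|\le CR^m\|\omega\|_\infty$. Thus $\Sigma$ has finite mass. It bounds an integer rectifiable current \cite[Section 2]{CFP}, so it is integral by the boundary rectifiability theorem.
\end{proof}

\section{Growth of the widths and the Weyl law}\label{sec:weyl}

We define $\w_p(Q,s)$ for a cube as we did for $M$, with $\fm(u_t;Q)$ in place of $\M_s(\Sigma_{u_t})$. A $p$-sweepout remains one after restriction to the $2p$-skeleton of $Z$. We shall use the following standard consequence of the cup product.
\begin{itemize}
\item[(LS)] If $c_1(\cL)^{p_1+\dots+p_N}\ne0$ and $Z$ is covered by open sets $Z_1,\dots,Z_N$, then some $Z_i$ contains a subcomplex of a subdivision of $Z$ on which $c_1(\cL)^{p_i}\ne0$.
\end{itemize}

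\subsection{Projection of families to the circle}

Let $\Pi(y):=y/\max\{|y|,\frac12\}$. The point of the next result is that its constant does not depend on the number of parameters.

\begin{prop}\label{prop:proj}
Let $\dim Z\le d$ and $r\in(0,1]$. Let $w_t\colon M\to\cL_t$ be $1/r$-Lipschitz maps, jointly continuous in $(t,x)$, with $|w_t|\le1$ and $\vol\{|w_t|<3/4\}\le V$. Then there is a circle-valued family $v_t$ over $(Z,\cL)$ such that
\[
\|v_t-\Pi w_t\|^2_{L^2}+r^qE(v_t-\Pi w_t)\le C(M,s)\,(V+dr^n)\qquad\text{for all }t\in Z .
\]
\end{prop}
\begin{proof}
Let $\ep\in(0,1/8)$ be a small constant to be fixed below.

\medskip
\noindent\ding{182} (Choice of centers) Let $\{x_i\}$ be a maximal $r$-separated set. Let $\psi_i$ be a $C/r$-Lipschitz partition of unity subordinate to the balls $B_{2r}(x_i)$. For $a_i\in\cL_t$ with $|a_i|\le1/8$, put
\[
a(x):=\sum_i\psi_i(x)a_i,\qquad F_k(t,(a_i)):=\fint_{B_r(x_k)}\big(2-|w_t-a|/\ep\big)_+\,dV .
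\]
At every point some $\psi_i$ is at least $1/C$. So if the $a_i$ are independent and uniform in their discs, the mean of $F_k$ is at most $C\ep^2$.

We claim that there are continuous sections $a_i(t)$ such that, for every $t$,
\begin{equation}\label{eq:most}
F_k(t,(a_i(t)))\le C\ep^2\qquad\text{for all but $Cd$ indices }k.
\end{equation}
Each $F_k$ involves at most $N_1$ variables, and each variable appears in at most $N_1$ of the $F_k$, where $N_1=N_1(M)$. So we can color the variables with $N_1^2$ colors in such a way that no $F_k$ involves two of the same color. We choose the sections one color at a time. Let $F_k^j(t)$ be the mean of $F_k$ over the remaining variables, after the first $j$ colors have been chosen. Given $i$ of color $j+1$, consider the pairs $(t,a_i)$ such that choosing $a_i$ would give
\[
F_k^{j+1}<2N_1\big(F_k^j(t)+\ep^2\big)\qquad\text{for all $k$ such that $F_k$ involves }a_i .
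\]
They form an open subset of the disc bundle. By Markov's inequality it meets every fiber. Lemma \ref{lem:select} gives sections for which, at each $t$, at most $d$ indices $i$ of this color fail. After the last color, we have \eqref{eq:most}.

\medskip
\noindent\ding{183} (One step) Let $\zeta$ be a Lipschitz cutoff, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,1]$. Set
\[
y_t:=w_t-\zeta(|w_t|)\,a,\qquad w'_t:=\frac{y_t}{\max\{|y_t|,\ep\}} .
\]
Then $w'_t$ is $1/r'$-Lipschitz, with $r':=\ep r/C$. If $|w'_t|<1$ at a point, then $|w_t|<1/4$ and $|w_t-a|<\ep$ there. By the Lipschitz bound, at most $CV/r^n$ of the balls $B_r(x_k)$ meet $\{|w_t|\le1/2\}$. So \eqref{eq:most} gives
\[
\vol\{|w'_t|<1\}\le V':=C\ep^2V+Cdr^n .
\]
The function $\Pi w'_t-\Pi w_t$ is $C/r'$-Lipschitz and vanishes where $|w_t|\ge1/2$. By \eqref{eq:interp} with $\bar s=1$,
\begin{equation}\label{eq:step}
\|\Pi w'_t-\Pi w_t\|^2_{L^2}+(r')^qE(\Pi w'_t-\Pi w_t)\le CV .
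\end{equation}

\medskip
\noindent\ding{184} (Iteration) We repeat the step, starting from $w^1=w$, $V_1=V$ and $r_1=r$. We obtain maps $w^j_t$ and numbers $V_j$ and $r_j$, with $r_{j+1}=\ep r_j/C$ and
\[
V_{j+1}r_{j+1}^{-q}\le C\ep^{2-q}\,V_jr_j^{-q}+C\ep^{-q}d\,r_j^{n-q}.
\]
Since $q<2<n$, we can fix $\ep$ so that $V_jr_j^{-q}\le C2^{-j}r^{-q}(V+dr^n)$. By \eqref{eq:step}, the maps $\Pi w^j_t$ converge in $H^{q/2}$, uniformly in $t$, to maps $v_t$ with the stated bound. Each $\Pi w_t^j$ is continuous in $t$ with values in $H^{q/2}$ by \eqref{eq:interp}, hence so is $v_t$. Finally $|v_t|=1$ a.e., because $V_j\to0$.
\end{proof}

We apply this to the tautological bundle over $\mathbb{CP}^p$, with $w_t\equiv0$ and $r=p^{-1/n}$. The result is
\begin{equation}\label{eq:upper}
\w_p(M,s)\le Cp^{q/n}.
\end{equation}

\subsection{Proof of the liminf inequality}

First, $\w_1(Q)>0$. Indeed, suppose that a family on $Q$ has $\fm(u_t;Q)<\Lambda$ for all $t$. Lemma \ref{lem:phase} gives a family over the same bundle with energy at most $C\Lambda$. If $\Lambda$ is small, Poincar\'e's inequality shows that the averages of these maps over $Q$ form a nowhere vanishing section of $\cL$. Thus $c_1(\cL)=0$.

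Fix $\ep>0$. Let $Q_1,\dots,Q_N$ be congruent cubes, and let $f_i\colon\overline{Q_i}\to M$ be smooth $(1+\ep)$-bi-Lipschitz embeddings such that the sets $f_i(Q_i)$ are disjoint. If the cubes are small enough, the kernel asymptotics give $\M_s(\Sigma_u)\ge(1-C\ep)\sum_i\fm(u\circ f_i;Q_i)$. By (LS), the open sets $\{t:\fm(u_t\circ f_i;Q_i)<\w_j(Q_i)\}$ cannot cover the parameter space of an $Nj$-sweepout. Therefore
\begin{equation}\label{eq:LS}
\w_p(M)\ge(1-C\ep)\,N\,\w_{\lfloor p/N\rfloor}(Q_1),\qquad p\ge N .
\end{equation}
The same argument applies, with $\ep=0$, to the subdivision of the unit cube $Q_0$ into $k^n$ equal cubes. Since $\w_j(\lambda Q_0)=\lambda^{n-q}\w_j(Q_0)$, it gives $\w_p(Q_0)\ge k^q\w_j(Q_0)$ for $p\ge jk^n$. Hence
\[
a(n,s):=\lim_{p\to\infty}p^{-q/n}\w_p(Q_0,s)=\sup_{p\ge1}p^{-q/n}\w_p(Q_0,s)>0
\]
exists. It is finite by \eqref{eq:upper} and \eqref{eq:LS} with $N=1$.

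Up to a null set, $M$ is a finite disjoint union of open sets contained in almost isometric charts. Using fine grids in these charts, we can make the sets $f_i(Q_i)$ cover $M$ up to arbitrarily small volume. So \eqref{eq:LS} yields
\begin{equation}\label{eq:liminf}
\w_1(M,s)>0,\qquad\liminf_{p\to\infty}p^{-q/n}\w_p(M,s)\ge a(n,s)\vol(M)^{1-q/n}.
\end{equation}

\subsection{Proof of the limsup inequality}

We transplant sweepouts that are almost optimal for a larger exponent. The extra regularity makes the gluing errors small.

\begin{prop}\label{prop:limsup}
If $s<\bar s<1$, then $\limsup_{p}p^{-q/n}\w_p(M,s)\le a(n,\bar s)^{q/\bar q}\vol(M)^{1-q/n}$.
\end{prop}
\begin{proof}
A bar marks the quantities defined with $\bar s$. Fix small $\ep,\kappa>0$, and set $h:=p^{-1/n}$. The constants $C$ depend only on $M,s,\bar s$. The constants $C_*$ may also depend on $\ep$ and $\kappa$, but not on $p$, which is taken large.

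\medskip
\noindent\ding{182} (Transplantation) Choose $f_i$ and $Q_i$ as above, covering $M$ up to volume less than $\kappa^2$. After subdividing and translating the $Q_i$, we may assume that they are disjoint subsets of a cube $Q$ with $|Q|\le(1+C\ep)\vol(M)$. Choose $\eta_i\in C_c^\infty(Q_i;[0,1])$ so that the operator
\[
Tf:=\sum_i(\eta_if)\circ f_i^{-1}
\]
satisfies $T1=1$ outside a set of volume $\kappa^2$. For $|f|\le1$ and bounded real $\psi$ we have
\begin{equation}\label{eq:T}
\bar E(Tf)\le(1+C\ep)\bar E(f;Q)+C_*,\qquad\bar G(T\psi)\le C\bar G(\psi;Q)+C_*(1+\|\psi\|_\infty)^{\bar q}.
\end{equation}
Indeed, pairs of points at distance more than a small fixed number contribute $C_*$. Closer pairs contribute only if they lie in the same $f_i(Q_i)$. For those we use the kernel asymptotics and $|\eta_if(x)-\eta_if(y)|\le|f(x)-f(y)|+C_*\|f\|_\infty|x-y|$.

\medskip
\noindent\ding{183} (Choice of phases) Let $\Lambda:=\w_p(Q,\bar s)+1\le Ch^{-\bar q}$. Take a $p$-sweepout of $Q$ for the exponent $\bar s$, with $\dim Z\le2p$ and $\bar\fm<\Lambda$. We apply Lemma \ref{lem:phase} with $R=h^{-1/2}$. It gives a $p$-sweepout $u_t$ with $\bar E(u_t;Q)\le Ch^{-\bar q}$. For each $t$ it also gives a Lipschitz function $\psi_t$ with
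\begin{equation}\label{eq:psi}
\|\psi_t\|_\infty\le Ch^{-1/2}\log p,\qquad\bar E(u_te^{i\psi_t};Q)\le(1+\ep)\Lambda .
\end{equation}
The functions $\psi_t$ need not be continuous in $t$.

\medskip
\noindent\ding{184} (Projection) Let $r:=\kappa h$ and $w_t:=e^{r^2\Delta}(Tu_t)$. Then $|w_t|\le1$, and $w_t$ is $C/r$-Lipschitz. By the spectral representation and \eqref{eq:T},
\[
\bar E(w_t)\le Ch^{-\bar q},\qquad\|w_t-Tu_t\|_{L^2}^2\le r^{\bar q}\bar E(Tu_t)\le C\kappa^{\bar q}.
\]
In particular $\int(1-|w_t|)^2\le C\kappa^{\bar q}$. We apply Proposition \ref{prop:proj} with exponent $\bar s$, radius $r/C$, $d=2p$ and $V=C\kappa^{\bar q}$. Note that $pr^n=\kappa^n$ and $|\Pi w_t-w_t|\le1-|w_t|$. We obtain a $p$-sweepout $v_t$ of $M$ with
\[
\bar E(v_t)\le Ch^{-\bar q},\qquad\|v_t-Tu_t\|^2_{L^2}\le C\kappa^{\bar q}.
\]

\medskip
\noindent\ding{185} (Comparison) Fix $t$, and set $v^*:=v_te^{iT\psi_t}$ and $w^*:=T(u_te^{i\psi_t})$. The map $v^*$ has the same Jacobian as $v_t$. By \eqref{eq:G} and \eqref{eq:split}, $\bar G(\psi_t;Q)\le C\bar E(e^{i\psi_t};Q)\le Ch^{-\bar q}$. So \eqref{eq:T} and \eqref{eq:psi} give
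\[
\bar E(v^*)\le Ch^{-\bar q},\qquad\bar E(w^*)\le(1+C\ep)\Lambda .
\]
Where $T1=1$ we have $|v^*-w^*|=|v_t-Tu_t|$. Hence $\|v^*-w^*\|^2_{L^2}\le C\kappa^{\bar q}$. By \eqref{eq:interp},
\[
E(v^*-w^*)\le C\kappa^{\bar q-q}h^{-q},\qquad E(w^*)\le\big((1+C\ep)\Lambda\big)^{q/\bar q}\vol(M)^{1-q/\bar q}.
\]
Now $\M_s(\Sigma_{v_t})^{1/2}\le E(w^*)^{1/2}+E(v^*-w^*)^{1/2}$, and $h^{\bar q}\Lambda\to a(n,\bar s)|Q|^{1-\bar q/n}$. We let $p\to\infty$, and then $\kappa,\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
By \eqref{eq:liminf} and Proposition \ref{prop:limsup}, the function $s\mapsto a(n,s)^{1/(1+s)}$ is nondecreasing. Let $\mathcal E_n$ be its set of discontinuities. For $s\notin\mathcal E_n$, let $\bar s\downarrow s$ in Proposition \ref{prop:limsup}.
\end{proof}

\section{Existence of critical boundaries}\label{sec:minmax}

Let $\mathcal C_c$ be the set of critical boundaries with $\M_s=c$. It is compact by Theorem \ref{thm:PS}.

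\subsection{Pull-tight: proof of Theorem \ref{thm:exist}}

We run the classical deformation argument on the diffeomorphism group.

\begin{lemma}\label{lem:tight}
Let $\cU\subset\B_s$ be an open set containing $\mathcal C_c$. There is $\ep>0$ with the following property. For every family $u_t$ with $\max_t\M_s(\Sigma_{u_t})\le c+\ep$, there is a family $u'_t$ over the same bundle such that, for all $t$,
\[
\M_s(\Sigma_{u'_t})\le\M_s(\Sigma_{u_t}),\qquad\text{and either}\quad\Sigma_{u'_t}\in\cU\quad\text{or}\quad\M_s(\Sigma_{u'_t})\le c-\ep .
\]
\end{lemma}
\begin{proof}
Embed $M$ in a Euclidean space, and let $\mathcal D:=\{\phi\in C^1(M;M):\|\phi-\mathrm{id}\|_{C^1}<b\}$. For small $b$ this is a Banach manifold of diffeomorphisms. Since $\mathcal C_c$ is compact, we can choose $b$ and an open set $\cU'\supset\mathcal C_c$ such that $(\psi\circ\phi^{-1})_\sharp\cU'\subset\cU$ for all $\phi,\psi\in\mathcal D$. By Theorem \ref{thm:PS} there is $\gamma>0$ such that the slope exceeds $\gamma$ on the closed set $\mathcal F:=\{|\M_s-c|\le\gamma\}\setminus\cU'$.

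Write $\Sigma(t,\phi):=\phi_\sharp\Sigma_{u_t}$ on $Z\times\mathcal D$. By Lemma \ref{lem:usc}, each point with $\Sigma(t,\phi)\in\mathcal F$ has a neighborhood and a smooth field $X_i$, with $\|X_i\|_{C^1}\le1$, such that $\delta E(\cdot)(X_i)>\gamma$ on all the minimizers over that neighborhood. To the open set $\{\Sigma(t,\phi)\notin\mathcal F\}$ we assign the zero field. Take a locally finite, locally Lipschitz partition of unity $\zeta_i$ subordinate to this cover, and solve
\[
\partial_\tau\phi=-\sum_i\zeta_i(t,\phi)\,X_i\circ\phi,\qquad\phi(0)=\mathrm{id}.
\]
The right-hand side is locally Lipschitz, and its $C^1$ norm is at most $C$. So the solution $\phi_t(\tau)$ exists up to time $\tau_0:=b/(2C)$ and is continuous in $t$.

By transporting a minimizer, we see that the upper right derivative of the continuous function $\tau\mapsto\M_s(\Sigma(t,\phi_t(\tau)))$ is nonpositive. It is at most $-\gamma$ while the boundary lies in $\mathcal F$. Let $\ep<\min\{\gamma,\gamma\tau_0/2\}$ and $u'_t:=u_t\circ\phi_t(\tau_0)^{-1}$. If $\M_s(\Sigma_{u'_t})>c-\ep$, the trajectory cannot have stayed in $\mathcal F$. So it has met $\cU'$, and therefore $\Sigma_{u'_t}\in\cU$.
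\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
The bounds on $\w_p$ follow from \eqref{eq:upper} and \eqref{eq:liminf}. If $\mathcal C_{\w_p}$ were empty, Lemma \ref{lem:tight} with $\cU=\varnothing$ would contradict the definition of $\w_p$. Critical boundaries are integral by Theorem \ref{thm:reg}.

Suppose that $\w_p=\w_{p+1}=c$ for some $p$. We claim that every embedded cube $f(\overline Q)$ meets the support of an element of $\mathcal C_c$. Otherwise $\mathcal C_c$ is contained in the open set $\cU:=\{\Sigma_u:\fm(u\circ f;Q)<\w_1(Q)\}$. By Lemma \ref{lem:tight}, there is a $(p+1)$-sweepout whose parameter space is covered by $\{\Sigma_{u_t}\in\cU\}$ and $\{\M_s(\Sigma_{u_t})<\w_p\}$. This contradicts (LS). Each support is nowhere dense by Theorem \ref{thm:reg}, so $\mathcal C_c$ has infinitely many different supports. The remaining assertions follow in this case.

Otherwise the widths are strictly increasing. By \eqref{eq:upper}, there are then at least $C^{-1}\Lambda^{n/q}$ critical values below a large level $\Lambda$. The integral currents proportional to a given nonzero one form a cyclic group. By Lemma \ref{lem:norm}, only $O(\Lambda^{1/q})$ of them have $\M_s\le\Lambda$. So finitely many such groups cannot contain all the critical boundaries.
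\end{proof}

\subsection{Varying the metric: proof of Theorem \ref{thm:generic}}

For a nonconstant map $u$, let $\nu_u$ be the projection to $M$ of the measure
\[
\frac{\beta_s}{\alpha E(u)}\,z^{-s}\big((n-2)|\nabla_xU|^2+n|\partial_zU|^2\big)\,dV\,dz .
\]
Sweepouts and Jacobians do not depend on the metric. Using $U$ as a competitor for the extension, we see that for $|\tau|\le1$ the energy in the metric $e^{2\tau\xi}g$ satisfies
\begin{equation}\label{eq:conf}
E^{\tau\xi}(u)\le\beta_s\!\int\! z^{-s}\big(e^{(n-2)\tau\xi}|\nabla_xU|^2+e^{n\tau\xi}|\partial_zU|^2\big)\le\Big(1+\alpha\tau\!\int\!\xi\,d\nu_u+C_\xi\tau^2\Big)E(u).
\end{equation}
For $\xi\equiv1$ the left-hand side is $e^{\alpha\tau}E(u)$, so $\nu_u$ is a probability measure. Let $\mathcal P_p$ be the compact set of the measures $\nu_u$ with $u\in\A(\Sigma)$ and $\Sigma\in\mathcal C_{\w_p}$.

\begin{prop}[Equidistribution on average]\label{prop:equi}
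Let $s\notin\mathcal E_n$. For almost every metric conformal to $g$,
\begin{equation}\label{eq:equi}
\liminf_{p\to\infty}\ \min_{\nu\in\mathcal P_p}\int\xi\,d\nu\le\fint_M\xi\,dV\qquad\text{for all }\xi\in C(M).
\end{equation}
Consequently, the normalized volume lies in the weakly closed convex hull of $\bigcup_p\mathcal P_p$.
\end{prop}
\begin{proof}
For $\zeta\in C^\infty(M)$, let $F_p(\zeta)$ be the logarithm of the $p$-th width of $e^{2\zeta}g$. By the first inequality in \eqref{eq:conf}, $F_p$ is nondecreasing in $\zeta$ and Lipschitz for the uniform norm. For smooth $\xi\ge0$, define the nonnegative Borel function
\[
D_\xi F_p(\zeta):=\liminf_{\tau\downarrow0}\frac{F_p(\zeta)-F_p(\zeta-\tau\xi)}\tau .
\]
We work in the metric $e^{2\zeta}g$, and fix $b<\min_{\mathcal P_p}\int\xi\,d\nu$. Let $\cU$ be the set of nonzero boundaries all of whose minimizers satisfy $\int\xi\,d\nu_u>b$. It is open by Lemma \ref{lem:usc}, and it contains $\mathcal C_{\w_p}$. We apply Lemma \ref{lem:tight} to a minimizing sequence of $p$-sweepouts, and then use \eqref{eq:conf}. For small $\tau>0$ we obtain
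\[
\exp F_p(\zeta-\tau\xi)\le\max\{\w_p-\ep,\ (1-\alpha b\tau+C_\xi\tau^2)\w_p\}.
\]
Therefore
\begin{equation}\label{eq:dini}
D_\xi F_p(\zeta)\ge\alpha\min_{\nu\in\mathcal P_p}\int\xi\,d\nu .
\end{equation}

By Theorem \ref{thm:weyl}, the increments of $\tau\mapsto F_p(\zeta+\tau\xi)$ converge to those of $(1-q/n)\log\vol(M,e^{2(\zeta+\tau\xi)}g)$. The derivative of the latter function is $\alpha$ times the mean of $\xi$ in that metric. Fatou's lemma on each interval gives
\[
\liminf_{p\to\infty}D_\xi F_p(\zeta+\tau\xi)\le\alpha\fint_M\xi\,dV_{e^{2(\zeta+\tau\xi)}g}\qquad\text{for a.e. }\tau .
\]
Take $\xi=\xi_j$ and apply Fubini's theorem in the variable $t_j$. Together with \eqref{eq:dini}, this shows that almost surely \eqref{eq:equi} holds for all the $\xi_j$. By density, and by adding constants, it holds for all continuous $\xi$. The last assertion follows from the Hahn--Banach theorem.
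\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Fix a metric that satisfies \eqref{eq:equi}, and suppose that the critical boundaries have only finitely many supports. Let $K$ be their union, and let $K_\rho$ be its $\rho$-neighborhood, with $\rho$ small. By Theorem \ref{thm:reg}, $\vol(K_\rho\cap B_r(x))\le C\rho^2r^{n-2}$ for all $x$ and $r$.

Fix $\gamma\in(2,q^*)$. The Riesz potential estimate and H\"older's inequality give
\[
|\omega(x)|^{q^*}\le C\int_M\dist(x,y)^{\gamma-n}(|\omega|+|\nabla\omega|)^{q^*}(y)\,dV(y).
\]
Integrating over $K_\rho$, we get $\|\omega\|_{L^{q^*}(K_\rho)}\le C\rho^{2/q^*}\|\omega\|_{W^{1,q^*}}$.

Let $\Sigma\in\mathcal C_{\w_p}$ and $u\in\A(\Sigma)$. Choose a cutoff $\eta$ supported in $K_{\rho/2}$, equal to one near $K$, with $|\nabla\eta|\le C/\rho$. We apply \eqref{eq:jac}--\eqref{eq:moll} to the map $u$, with $\Omega=(1-z/(c\rho))_+(\eta\omega)_z$ and $c$ small. This gives
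\[
|\langle\Sigma,\omega\rangle|=|\langle\Sigma,\eta\omega\rangle|\le C\mu_u\big(K_\rho\times(0,\infty)\big)^{1/q}\rho^{2/q^*-1}\|\omega\|_{W^{1,q^*}} .
\]
For large $p$, Lemma \ref{lem:norm} gives $\|\Sigma\|_*^q\ge cE(u)$. Since $n\ge3$, we conclude that $\nu_u(K_\rho)\ge c\rho^{2-q}$, with $c$ independent of $p$ and $\rho$.

Finally, apply \eqref{eq:equi} to a continuous function with $1_{K_\rho}\le\xi\le1_{K_{2\rho}}$. We obtain $c\rho^{2-q}\le C\rho^2$, which is false for small $\rho$.
\end{proof}

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\setcounter{section}{1}\setcounter{subsection}{0}\setcounter{teo}{0}\setcounter{equation}{0}

\subsection{Sections with few exceptions}

\begin{lemma}\label{lem:select}
Let $\dim Z\le d$. Let $\mathcal G_1,\dots,\mathcal G_N$ be open subsets of a closed disc bundle in $\cL$, each of which meets every fiber. Then the disc bundle has continuous sections $a_1,\dots,a_N$ such that, for every $t$, we have $a_i(t)\in\mathcal G_i$ for all but at most $d$ indices.
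\end{lemma}
\begin{proof}
We may assume that $N>d$. Cover $Z$ by open sets over whose closures every $\mathcal G_i$ has a continuous section. Ostrand's theorem \cite[Theorem 1]{Ostrand} gives $N$ discrete families of open sets, refining this cover, such that any $d+1$ of the families together cover $Z$. The sets of the $i$-th family are finite in number and have disjoint closures. Define $a_i$ on these closures with values in $\mathcal G_i$, and extend it by Tietze's theorem and radial truncation. Each point of $Z$ is missed by at most $d$ families.
\end{proof}

\subsection{Averaging of phases}

\begin{lemma}\label{lem:phase}
Let $u^0_t$ be a family on a cube $Q$, with $\dim Z\le d$ and $\fm(u_t^0;Q)<\Lambda$ for all $t$. Set $k:=\lceil\log_2(d+1)\rceil$. There is a family $u_t$ over the same bundle with the following properties, where $C=C(n,s)$.
\begin{itemize}
\item[(i)] $E(u_t;Q)\le C\Lambda$ for all $t$.
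\item[(ii)] For all $t\in Z$ and $R\ge1$ there is a Lipschitz function $\psi\colon Q\to\R$ such that $|\psi|\le kR$ and $E(u_te^{i\psi};Q)\le(1+CR^{-1/2})^k\Lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
After subdividing $Z$, we can choose for each vertex $j$ a Lipschitz function $\varphi_j$ such that $E(u^0_te^{i\varphi_j};Q)<\Lambda$ on the star of $j$. Let $\lambda_j(t)$ be the barycentric coordinates, and set
\[
u_t:=u^0_t\exp\Big(i\sum_j\lambda_j(t)\varphi_j\Big).
\]
Fix $t$. At most $d+1$ weights are nonzero, and any two of the corresponding phases satisfy $E(e^{i(\varphi_j-\varphi_l)};Q)\le4\Lambda$. Fix one such $l$ and split each $\varphi_j-\varphi_l$ by \eqref{eq:split}. The two terms in that estimate are convex, so \eqref{eq:G} gives $G(\sum_j\lambda_j\varphi_j-\varphi_l)\le C\Lambda$. This proves (i).

For (ii), consider first two phases $\varphi_1,\varphi_2$ with weights $1-\lambda$ and $\lambda$. Put $v_j:=u^0_te^{i\varphi_j}$ and $\theta:=\varphi_2-\varphi_1$. Let $\sigma\colon\R\to\R$ have $\sigma(0)=0$ and an $R$-periodic derivative, equal to $1$ on $(0,\lambda R)$ and to $0$ on $(\lambda R,R)$. For $b$ uniformly distributed in $[0,R]$, set
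\[
\varphi^b:=\varphi_1+\sigma(\theta+b)-\lambda b,\qquad v^b:=u^0_te^{i\varphi^b}.
\]
Then $|\varphi^b-(1-\lambda)\varphi_1-\lambda\varphi_2|\le R$.

Fix $x,y\in Q$, and write $[f]:=|f(x)-f(y)|$. There are three cases.
\begin{itemize}
\item The points $\theta(x)+b$ and $\theta(y)+b$ lie in the same interval where $\sigma'=0$. This has probability at most $1-\lambda$, and then $[v^b]=[v_1]$.
\item They lie in the same interval where $\sigma'=1$. This has probability at most $\lambda$, and then $[v^b]=[v_2]$.
\item The remaining case has probability at most $2[\theta]/R$, and then $[v^b]\le\min\{2,[v_1]+[\theta]\}$.
\end{itemize}
In the last case we treat the pairs with $[\theta]\le\sqrt R$ and $[\theta]>\sqrt R$ separately. Using \eqref{eq:G} and \eqref{eq:split}, we obtain
\[
\fint_0^RE(v^b;Q)\,db\le\Lambda+CR^{-1/2}\big(E(v_1;Q)+G(\theta)\big)+CG(\theta/\sqrt R)\le(1+CR^{-1/2})\Lambda .
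\]
So some $b$ satisfies this bound.

In general, group the phases in pairs. Replace each pair by a phase $\varphi^b$ that carries the sum of the two weights. One such round moves the weighted mean by at most $R$, and multiplies the energy bound by $1+CR^{-1/2}$. After $k$ rounds a single phase is left. We let $\psi$ be its difference from $\sum_j\lambda_j\varphi_j$.
\end{proof}

\end{document}
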